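\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wE}{\mathsf{E}}
\newcommand{\wP}{\mathsf{P}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\title{Capacity and steady state of a multiserver-job queue\\ with many servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a first-come first-served queue in which every job holds several servers, or given amounts of several resources, at the same time. We determine its stability threshold in the many-server limit, allowing the need and the duration of a job to be dependent. For one resource, a bounded aperiodic integer need $X$ and any duration with a finite mean, the number of servers wasted by head-of-line blocking converges to $\E[X(X-1)]/(2\E X)$. For several bottleneck resources and durations with a suitably bounded density, the loss is of square-root order. Its coefficient is the growth rate of a controlled walk in a Gaussian environment. On the stable side of this threshold we obtain the Halfin-Whitt limits of the stationary queue length, waiting time and probability of wait. In the last two results the needs may grow with the system.
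\end{abstract}

\section{Introduction}

A multiserver job seizes a number of servers simultaneously and releases them together. Queues with such jobs were studied by Brill and Green~\cite{BG} and have become a basic model of computing clusters~\cite{HB}. When jobs are admitted in order of arrival, a job that does not fit holds up all jobs behind it, and servers stay idle although work is waiting. The system can therefore be unstable at a nominal utilization below~$1$. The mean number of idle servers in the presence of an inexhaustible queue is called the \emph{wastage}, and it determines the stability region. Finding it for general job classes is posed as an open problem in~\cite{GHS,WXH}.

Rumyantsev and Morozov~\cite{RM} found the stability region when all jobs have the same exponential duration. Grosof et al.~\cite{GHS} did so for two exponential classes, and noted that the multi-resource version had been compared with other policies only by simulation. Baccelli et al.~\cite{BOAM} recently showed that in general there is a threshold, represented it as a subadditive limit, and estimated it numerically. For an arbitrary number of exponential classes, Wang et al.~\cite{WXH} bounded the wastage by the largest need. They also proved that, with $n$ servers, load $\rho_n$ and largest need $k_n$, the probability of wait vanishes if $(1-\rho_n)\sqrt{n/k_n}\to\infty$. Hong and Wang~\cite{HW} obtained the order of the mean waiting time in a related scaling. More is known when every job needs a single server. The critical regime was identified by Halfin and Whitt~\cite{HaW}, and Reed~\cite{Reed} derived the process-level limit for general service times. The steady state was analyzed in~\cite{GM,GG,AR}.

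In this paper we solve the stability problem asymptotically, as the capacity grows. Our first result identifies the wastage of a single-resource system up to $o(1)$ servers, for every distribution of durations with a finite mean. The limit depends on the needs alone. Our second result shows that this changes with two or more bottleneck resources. The loss is then of the same order as the square-root safety capacity, and we identify its coefficient. Our third result is the steady-state limit in the Halfin-Whitt regime. It covers the critical scaling in which $(1-\rho_n)\sqrt{n/k_n}$ has a finite positive limit. We do not obtain a closed form for systems of fixed size.

The analysis rests on a dynamic programming equation for the queue length. It is a multi-resource counterpart of Reed's equation~\cite{Reed}. We bound the idle capacity by weighting past queue lengths with the tail of the service distribution, as Gamarnik and Mom\v{c}ilovi\'c~\cite{GM} did for lattice service times. The splitting of the occupancy into an arrival term and a martingale is in the spirit of~\cite{KP}. The use of discounted values as approximate correctors comes from stochastic homogenization; see, e.g.,~\cite{LS}.

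We use the following notation. For $x\in\R^r$, $|x|=\max_j|x_j|$, and vector inequalities hold coordinatewise. We write $x^+=\max\{x,0\}$ and $(h*u)(t)=\int_0^\infty h(s)u(t-s)\,ds$. Convergence in distribution is denoted by $\Rightarrow$. The letter $c$ stands for finite constants that do not depend on $n$.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} contains preliminary results, and the proofs occupy Sections~\ref{sec:p1}--\ref{sec:pc}. Estimates for controlled walks and the classical theorems we quote are in the appendices.

\section{Model}\label{sec:model}

\subsection{Queueing system description}

{\em Jobs.} There are $r$ resources with capacities $C=(C_1,\ldots,C_r)$. Job $k$ has a need $X_k\in\R_+^r$ and a duration $S_k>0$. The pairs $(X_k,S_k)$ are i.i.d.\ copies of a pair $(X,S)$, whose components may be dependent. For the generic pair, $X_j$ denotes the $j$th coordinate of $X$. We assume $\E S<\infty$, $\E X_j>0$ and $X_j\le K\le\min_iC_i$. Let
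\[
\bar H_j(s)=\E[X_j;\,0\le s<S],\qquad m_j=\int\bar H_j=\E[X_jS].
\]
The case of $r=1$ and integer needs is the multiserver-job model with $C_1$ servers.

{\em Arrivals and discipline.} The system starts empty. Jobs arrive at the points $a_1<a_2<\cdots$ of an independent Poisson process $A(t)$ of rate $\lambda$. With $\tau_0=0$, job $k$ reaches the head of the line at $\tau_k'=\max\{a_k,\tau_{k-1}\}$ and starts service at
\begin{equation}\label{eq:tau}
\tau_k=\min\Big\{t\ge\tau_k':\ X_k+\sum_{i<k}X_i1\{\tau_i+S_i>t\}\le C\Big\}.
\end{equation}
The \emph{saturated} system is the one with $a_k=0$ for all $k$.

{\em Quantities of interest.} Let $U_j(t)$ be the amount of resource $j$ in use, $I_j(t)=C_j-U_j(t)$ the idle amount, and $Q(t)$ the number of waiting jobs. A job at the head of the line waits only if it does not fit, so
\begin{equation}\label{eq:idle}
Q(t)>0\quad\text{implies}\quad\min_jI_j(t)<K.
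\end{equation}

{\em Stability threshold.} The right side of~\eqref{eq:tau} is nondecreasing in $(a_k,\tau_1,\ldots,\tau_{k-1})$ and commutes with time shifts. The system also restarts afresh whenever it empties. The saturation rule of Baccelli and Foss~\cite{BF} therefore applies (see \cite[Thms.~4.1 and~5.1]{BOAM} for $r=1$). It states that $k/\tau_k$ converges almost surely, in the saturated system, to a constant $\lambda^*$, and that for $\lambda<\lambda^*$ the system has a finite stationary regime. Since arrivals are Poisson, the system is then regenerative with cycles of finite mean. If $\lambda>\lambda^*$, then $Q(t)\to\infty$ by monotonicity.

\subsection{Halfin-Whitt regime and scaling}\label{sec:HW}

We consider a sequence of systems indexed by $n$, and often suppress the index. Each resource is measured in units for which $\E X_j=1$; in particular $K_n\ge1$. Put
\[
\sigma_n=\sqrt{\lambda_nK_n}.
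\]
The regime is defined by three assumptions.
\begin{itemize}
\item[(A1)] $\E[X_j;\,S\in ds]=h_j(s)\,ds$, where the probability densities $h_j$ do not depend on $n$. They are dominated by a bounded nonincreasing function $h$ with $\int_0^\infty sh(s)\,ds<\infty$.
\item[(A2)] $K_n=o(\lambda_n)$, and $\E[X_iX_j;\,S>s]/K_n\to\Gamma_{ij}(s)$ for all $i,j$ and $s\ge0$. Moreover, $\int\Gamma_{jj}>0$ for some $j$.
\item[(A3)] $(C_j-\lambda_nm_j)/\sigma_n\to b_j\in\R$ for every $j$.
\end{itemize}
Note that $K_n=o(\sigma_n)$ and $\sigma_n=o(\lambda_n)$. Assumption (A1) admits phase-type, lognormal and finite-mean Pareto durations. If the law of $(X,S)$ is fixed, we may take $K_n$ constant, and (A2) only asks that $\lambda_n\to\infty$.

Growing needs are covered as well. Take $n$ servers and finitely many classes, each with a fixed service density dominated as in (A1) and a fixed positive share of the load. Suppose that the largest need is $k_n=o(n)$ and that the ratios of the needs to $k_n$ converge. Then (A1) and (A2) hold, and (A3) says that $(1-\rho_n)\sqrt{n/k_n}$ converges.

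\section{Main results}\label{sec:main}

Our first result concerns one resource. It does not use (A1)--(A3), and needs are counted in servers.

\begin{theorem}\label{thm:one}
Let $r=1$ and $C_1=n$, and let the law of $(X,S)$ be fixed. Suppose that $X$ takes values in $\{1,\ldots,K\}$ and that its support has greatest common divisor~$1$. Then
\[
\lim_{n\to\infty}\big(n-\lambda_n^*\,\E[XS]\big)=\frac{\E[X(X-1)]}{2\,\E X}.
\]
\end{theorem}

\begin{proof}[Outline of the proof]
Wiener's theorem shows that, at a typical time, many jobs have been admitted very recently (Lemma~\ref{lem:reg}). The last few admitted jobs are thus all still in service, and their needs are not biased by their durations. The number of idle servers is then the undershoot of a renewal process. The details are in Section~\ref{sec:p1}.
\end{proof}

For example, if needs $1$ and $10$ are equally likely, the wastage tends to $45/11$, whatever the two service distributions are. If the needs have greatest common divisor $d>1$, the theorem applies to $X/d$ and $\lfloor n/d\rfloor$ servers.

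We now construct the limiting object for the regime of Section~\ref{sec:HW}. Let $G$ be the stationary centered Gaussian process in $\R^r$ with
\[
\E[G_i(t)G_j(t+u)]=\int_{|u|}^\infty\Gamma_{ij}(s)\,ds,
\]
and put $\xi=G-b$. Since $0\le\Gamma_{ij}\le\bar H_j\le1$, the covariance is Lipschitz and vanishes at infinity. We take a continuous version of $G$.

A \emph{field} is a measurable function $f:\R\to\R^r$. Consider a walk $t_0>t_1>\cdots$ that knows the field. At $t_k$ it selects a resource $j_k$, earns $f_{j_k}(t_k)$, and steps back by a random distance with density $h_{j_k}$. The associated dynamic programming operator is
\[
(\T_fu)(t)=\max_j\{f_j(t)+(h_j*u)(t)\}.
\]
Let $v(t)$ be the largest expected reward that the walk can collect in the field $\xi$, from $t_0=t$ until it leaves $[0,\infty)$. That is, $v=\T_\xi v$ on $[0,\infty)$ and $v=0$ on $(-\infty,0)$. Define
\[
\gamma=\gamma(b)=\lim_{t\to\infty}\E v(t)/t.
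\]

\begin{theorem}\label{thm:two}
Assume (A1)--(A3). The limit $\gamma$ exists and is finite, and
\[
\lambda_n^*=\lambda_n-\gamma\sigma_n+o(\sigma_n).
\]
\end{theorem}

\begin{proof}[Outline of the proof]
The scaled queue length is the value of the walk with optional stopping, in a field that looks like $\xi$ around a typical time (Proposition~\ref{prop:eq}). The discounted value is a local functional of the field, so it can be transferred from $\xi$ to the $n$th system. It serves as a Lyapunov function: the queue grows linearly if $\gamma>0$ and is tight if $\gamma<0$ (Proposition~\ref{prop:sign}). See Section~\ref{sec:p2}.
\end{proof}

To describe the steady state, set $Y_0=0$ and $Y_k=\T_\xi(Y_{k-1}^+)$. Then $Y_k(t)$ is the largest expected reward from $t$ when the walk may stop after any number of steps between $1$ and $k$. Let $\hat Y$ be the limit of the nondecreasing sequence $Y_k(0)$, $k\ge1$.

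\begin{theorem}\label{thm:three}
Assume (A1)--(A3) and $\gamma<0$. Then $\hat Y$ is finite and the $n$th system is stable for large $n$. Its stationary queue length $Q^n$ and waiting time $W^n$ satisfy
\[
\frac{Q^n}{\sigma_n}\Rightarrow\hat Y^+,\qquad
\frac{\lambda_nW^n}{\sigma_n}\Rightarrow\hat Y^+,\qquad
\pr[W^n>0]\to\pr[\hat Y>0]\in(0,1).
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:p3}.
\end{proof}

The last statement makes the threshold more explicit.

\begin{coro}\label{cor}
(i) If $h_1=\cdots=h_r$, then $\gamma=\E\max_j(G_j(0)-b_j)/m_1$.

(ii) Let the law of $(X,S)$ be fixed and satisfy (A1), and let $C_j=nm_j$ for all $j$. Then $(n-\lambda_n^*)/\sqrt n$ converges to a constant $\beta^*\ge0$. This constant is positive unless $X_1=\cdots=X_r$ almost surely. If $S$ is independent of $X$, then
\[
\beta^*=\frac{\E\max_jZ_j}{\sqrt{\E S}},
\]
where $Z$ is a centered Gaussian vector with the covariance matrix of $X$.
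\end{coro}

\begin{proof}
See Section~\ref{sec:pc}.
\end{proof}

In part (ii), counting work alone would allow any arrival rate below $n$. Yet the rate $n-\beta\sqrt n$ makes large systems unstable for every $\beta<\beta^*$. Thus, unless the needs for the different resources are proportional, square-root staffing requires a minimal safety coefficient. For $r=2$ and $S$ independent of $X$ it equals $\sqrt{\mathrm{Var}(X_1-X_2)/(2\pi\E S)}$. For $r=1$, part (i) gives $\gamma=-b_1/m_1$, so Theorem~\ref{thm:three} applies whenever $b_1>0$.

\section{Preliminary results}\label{sec:prelim}

The first two subsections apply to both saturated and unsaturated systems. The last two assume (A1)--(A3).

We observe the $n$th system at an independent time $\theta=\theta_n$ that is uniform on $[0,T_n]$, where $T_n\to\infty$ will be chosen later. For a process $f$ we write $\|f\|=\E|f(\theta)|$.

\subsection{Shifted occupancy}

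The time $\tau_k$ depends on $X_k$, but $\tau_k'$ is determined by the arrival process and the jobs before $k$. We therefore work with
\[
B(t)=\#\{k:\tau_k'\le t\},\qquad
\tilde U_j(t)=\sum_kX_{k,j}1\{0\le t-\tau_k'<S_k\}.
\]
For a function $\psi$ let $(\psi\star B)(t)=\sum_k\psi(t-\tau_k')$, and put $M_j=\tilde U_j-\bar H_j\star B$.

\begin{lemma}\label{lem:shift}
For all $t\ge0$ and $T>0$:
\begin{itemize}
\item[(i)] $\tilde U_j(t)\le C_j+K$ and $\int_0^T|U_j-\tilde U_j|\le2KT$;
\item[(ii)] $\E M_j(t)=0$ and $\E M_j(t)^2\le K(C_j+K)$;
\item[(iii)] $\E B(t)\le(C_j+K)(t+1)/\int_0^1\bar H_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The intervals $[\tau_k',\tau_k)$ are disjoint. A job counted in $\tilde U_j(t)$ is in service at $t$ unless $t\in[\tau_k',\tau_k)$, which gives the first bound in (i). Within $[0,T]$, the intervals $[\tau_k',\tau_k'+S_k)$ and $[\tau_k,\tau_k+S_k)$ differ by at most twice the length of $[\tau_k',\tau_k)\cap[0,T]$. Summing over $k$ gives the second bound.

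Given the arrival process and the earlier jobs, the $k$th term of $\tilde U_j(t)$ has mean $\bar H_j(t-\tau_k')$, and its second moment is at most $K$ times this mean. Hence $\E(\bar H_j\star B)(t)=\E\tilde U_j(t)\le C_j+K$, and $M_j(t)$ is a sum of martingale differences that satisfies (ii). Integrating the last inequality over $[0,t+1]$ yields (iii).
\end{proof}

\subsection{Regularity of admissions}

Let $\mathcal S$ be the closed linear span in $L^1(\R)$ of the translates of $\bar H_1$.

\begin{lemma}\label{lem:reg}
Suppose that $\bar H_1$ does not depend on $n$, that $K=o(C_1)$, and that $\|I_1\|=o(C_1)$. If $\psi\in\mathcal S$ vanishes on a left half-line, then
\[
\Big\|\psi\star B-\frac{C_1}{m_1}\int\psi\Big\|=o(C_1).
\]
\end{lemma}

\begin{proof}
We have $\bar H_1\star B-C_1=-I_1+(\tilde U_1-U_1)-M_1$. By Lemma~\ref{lem:shift} the claim holds for $\psi=\bar H_1$. Translating $\psi$ by $u$ changes the norm by at most $3C_1|u|/T_n$. So the claim holds for finite linear combinations of translates. Finally, if $\psi_0\in L^1(\R)$ vanishes on $(-\infty,-u)$ with $u\ge0$, then
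\begin{equation}\label{eq:L1}
\|\psi_0\star B\|\le\frac{\E B(T_n+u)}{T_n}\int|\psi_0|\le(c+o(1))\,C_1\int|\psi_0|,
\end{equation}
where $c$ does not depend on $\psi_0$ or $u$. Apply this to the difference between $\psi$ and an approximating linear combination.
\end{proof}

\subsection{Queue length equation}

Call a field, or a real function, \emph{causal} if it is locally bounded and vanishes on $(-\infty,0)$. For a fixed field, $\wE$ and $\wP$ refer to the steps of the walk. A \emph{rule} selects $j_k$ measurably from $t_0,\ldots,t_k$. The \emph{exit time} is the first $k$ with $t_k<0$. By Lemma~\ref{lem:exit} its mean is bounded uniformly over rules.

Let $f$ be causal. Dynamic programming up to the exit time shows that each of the equations
\[
v_f=\T_fv_f,\qquad Y_f=\T_f(Y_f^+)
\]
has a unique causal solution. The function $v_f$ is the largest expected total reward. The function $Y_f\ge v_f$ is the largest expected reward when the walk may stop after any positive number of steps. It is attained by selecting a maximizing resource at each step and stopping at
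\begin{equation}\label{eq:N}
N=\min\{k\ge1:Y_f(t_k)\le0\}.
\end{equation}
We write $Y_{f,k}$ for the value when at most $k$ steps are allowed.

For random causal fields we write $f^n\leadsto\xi$ if $f^n=\zeta^n+e^n$, where both terms vanish on $(-\infty,0)$ and
\begin{itemize}
\item $\|e^n\|\to0$ and $\sup_{n,t}\E|\zeta^n(t)|^2<\infty$;
\item the finite-dimensional distributions of $\zeta^n(\theta+\cdot)$ converge to those of $\xi$.
\end{itemize}
From now on, in the regime of Section~\ref{sec:HW}, $T_n$ grows so fast that
\begin{equation}\label{eq:T}
\frac{\lambda_n}{\sigma_n}\,\E\int_\theta^\infty\bar H_j\to0\quad\text{for all }j.
\end{equation}

\begin{prop}\label{prop:eq}
There are random causal fields $f^n\leadsto\xi$ such that, for $t\ge0$,
\begin{equation}\label{eq:Y}
\sigma_nY_{f^n}(t)=(Q(t)-1)^+-\min_j(I_j(t)-K)^+.
\end{equation}
\end{prop}

\begin{proof}
{\em The equation.} Let $y=(A-B)/\sigma=(Q-1)^+/\sigma$, and define for $t\ge0$
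\begin{equation}\label{eq:f}
f_j=y-h_j*y-(I_j-K)^+/\sigma .
\end{equation}
Extend $y$ and $f$ by zero. Then $\sigma\T_fy$ equals the right side of~\eqref{eq:Y}. By~\eqref{eq:idle}, $y=(\T_fy)^+$. Thus $\T_fy$ is a causal solution of $Y=\T_f(Y^+)$, which proves~\eqref{eq:Y}.

Since $B-h_j*B=\bar H_j\star B=\tilde U_j-M_j$, we have $f=\zeta+e$ with
\begin{align*}
\zeta_j(t)&=\frac1\sigma\int_0^t\bar H_j(t-s)\,(dA(s)-\lambda\,ds)+\frac{M_j(t)}{\sigma}-b_j,\\
e_j(t)&=b_j-\frac{C_j-\lambda m_j}{\sigma}-\frac\lambda\sigma\int_t^\infty\bar H_j
+\frac{\min\{I_j,K\}+U_j-\tilde U_j}{\sigma}(t).
\end{align*}
By Lemma~\ref{lem:shift}, (A3) and~\eqref{eq:T}, $\|e\|\to0$ and $\zeta$ has uniformly bounded second moments. In particular $\|f\|=O(1)$.

{\em The idle capacity.} Lemma~\ref{lem:occ} gives $y(t)\le|f(t)|+c\int_0^t|f|$. Therefore
\[
\int_0^T(y-h_1*y)=\int_0^T\bar H_1(s)\,y(T-s)\,ds\le(1+cm_1)\int_0^T|f|.
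\]
By~\eqref{eq:f} it follows that $\|I_1\|=O(\sigma)=o(C_1)$. The Fourier transform of $\bar H_1$ has no zeros, because $\bar H_1$ is the tail of a density. So $\mathcal S=L^1(\R)$ by (B1), and Lemma~\ref{lem:reg} applies with $C_1/m_1\sim\lambda$.

{\em The Gaussian limit.} We may argue along subsequences, so assume that $1/K_n$ converges. Fix finitely many times $u_l$ and coefficients $c_{lj}$, and set
\[
\Psi(s)=\sum_{l,j}c_{lj}X_j1\{0\le s+u_l<S\}.
\]
Given $\theta$ and the arrival process, $\sigma^{-1}\sum_{l,j}c_{lj}M_j(\theta+u_l)$ is a sum of martingale differences of size $O(K/\sigma)=o(1)$. Its predictable variance is $\lambda^{-1}(\psi_n\star B)(\theta)$, where $\psi_n(s)=\mathrm{Var}\,\Psi(s)/K$. By (A2) and $X_j^2\le KX_j$, dominated convergence shows that $\psi_n$ converges in $L^1(\R)$ to some $\psi$. By Lemma~\ref{lem:reg} and~\eqref{eq:L1}, the predictable variance converges in probability to $\int\psi$. By (B4), the conditional law of the sum converges in probability to the centered normal law with this variance.

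The corresponding combination of the Poisson integrals in $\zeta$ is a function of $\theta$ and the arrival process. Its jumps are $O(1/\sigma)$, so it is asymptotically normal with variance $\lim_nK^{-1}\int(\E\Psi(s))^2ds$. The two limits are independent, and their variances add up to
\[
\lim_n\frac1K\int\E\Psi(s)^2\,ds=\sum_{l,i,l',j}c_{li}c_{l'j}\int_{|u_l-u_{l'}|}^\infty\Gamma_{ij}(s)\,ds .
\]
This is the variance of $\sum_{l,j}c_{lj}G_j(u_l)$.
\end{proof}

\subsection{Discounted Lyapunov function}

For $0<\alpha<1$ let $w_f^\alpha(t)$ be the supremum over rules of $\wE\sum_{k\ge0}(1-\alpha)^kf_{j_k}(t_k)$, with $t_0=t$. Apply Lemma~\ref{lem:occ} with an independent geometric number of steps. It gives a nonincreasing $\rho_\alpha$ with $\rho_\alpha\le c$ and $\int\rho_\alpha\le c/\alpha$ such that
\begin{equation}\label{eq:lip}
|w_f^\alpha-w_{f'}^\alpha|\le|f-f'|+\rho_\alpha*|f-f'|.
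\end{equation}

Let $f$ be causal, and write $w=w_f^\alpha$ and $\phi=(1-\alpha)w$. These functions are causal and $w=\T_f\phi$. Hence $f_j+h_j*\phi-\phi\le\alpha w$ for all $j$, with equality for some $j$. The variables $\phi(t_{k+1})-(h_{j_k}*\phi)(t_k)$ are martingale differences. So for every rule, every $i\ge0$ and every stopping time $N$ not exceeding the exit time,
\begin{equation}\label{eq:drift}
\wE\sum_{i\le k<N}f_{j_k}(t_k)\le\wE[\phi(t_i)-\phi(t_N);\,N>i]+\wE\sum_{i\le k<N}\alpha w(t_k).
\end{equation}
Equality holds for a rule that always selects a maximizing $j$.

Let $m=(m_1,\ldots,m_r)$, and let $m_-$ and $m_+$ be its smallest and largest coordinates.

\begin{lemma}\label{lem:gamma}
Let $b\in\R^r$.
\begin{itemize}
\item[(i)] There is a constant $\mu$ such that $\alpha w_\xi^\alpha(0)\to\mu$ in $L^1$ along some sequence $\alpha\to0$.
\item[(ii)] The limit $\gamma$ exists and lies between $\mu/m_+$ and $\mu/m_-$. It is nonincreasing in $b$, and $\gamma(b-xm)=\gamma(b)+x$ for $x\in\R$.
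\end{itemize}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:lip}, $\E|\alpha w_\xi^\alpha(0)|\le c$. It suffices to show that the variance tends to zero. The discounted reward of a fixed rule started at $0$ has the form
\begin{equation}\label{eq:aff}
\xi_{j_0}(0)+\sum_j\int_0^\infty\pi_j(s)\,\xi_j(-s)\,ds,
\end{equation}
where $\pi_j\ge0$, $\sum_j\pi_j\le\rho_\alpha$ and $\int\sum_j\pi_j\le1/\alpha$. The set of possible $\pi$ is separable in $L^1$. By dominated convergence, $w_\xi^\alpha(0)$ is thus the supremum of a countable Gaussian family.

Split the covariance integral according to whether two times are within distance $R$. This shows that $\alpha$ times~\eqref{eq:aff} has variance at most
\[
c\Big(\alpha^2+\alpha R+\max_j\int_R^\infty\bar H_j\Big).
\]
By (B3) the same bound holds for $\alpha w_\xi^\alpha(0)$. Let $\alpha\to0$ and then $R\to\infty$.

(ii) Let $f$ be causal, $N$ the exit time, and $g=|\alpha w_f^\alpha-\mu|1_{[0,\infty)}$. By~\eqref{eq:drift} and Lemma~\ref{lem:occ},
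\begin{equation}\label{eq:growth}
\inf\mu\wE N-\Big(g(t)+c\int_0^tg\Big)\le v_f(t)-\phi(t)\le\sup\mu\wE N+\Big(g(t)+c\int_0^tg\Big),
\end{equation}
where the extrema are over rules. By Lemma~\ref{lem:exit}, $t/m_+\le\wE N\le t/m_-+o(t)$.

Take $f=\xi1_{[0,\infty)}$, so that $v_f=v$. By~\eqref{eq:lip}, $\E|\phi(t)|$ is bounded and $\E g(t)\to\E|\alpha w_\xi^\alpha(0)-\mu|$ as $t\to\infty$. This limit can be made arbitrarily small. Hence the lower and upper limits of $\E v(t)/t$ both lie between $\mu/m_+$ and $\mu/m_-$. In particular, they cannot have strictly opposite signs.

By Lemma~\ref{lem:exit}, replacing $b$ by $b-xm$ adds $xt+o(t)$ to the reward of every rule, and so adds $x$ to both limits. If the two limits differed, a suitable $x$ would give them opposite signs. So they coincide. Monotonicity in $b$ is clear.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:p1}

Consider the saturated system and drop the resource index. By~\eqref{eq:idle}, $0\le I(t)<K$. Let $J(t)$ be the number of jobs started by time $t$. The integral $\int_0^TU$ equals $\sum_{k\le J(T)}X_kS_k$ minus the unfinished work, which is at most $n\max_{k\le J(T)}S_k=o(T)$. Hence
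\[
\frac1T\int_0^TI(t)\,dt\to n-\lambda_n^*\E[XS]
\]
almost surely and in mean. Choose $T_n\to\infty$ so that $\E I(\theta)$ is within $1/n$ of this limit. It remains to find the limiting law of $I(\theta)$.

{\em Recent admissions.} If $S$ is nonlattice, let $\delta>0$ be arbitrary. The Fourier transform of $\bar H$ is $\E[X(1-e^{i\omega S})]/(-i\omega)$, which has no zeros. So $1_{[0,\delta)}\in\mathcal S$ by (B1).

If $S$ is lattice, let $\delta$ be its maximal span. Then $\bar H$ is a step function, and $\sum_{k\ge0}\bar H(k\delta)z^k=\E[X(1-z^{S/\delta})]/(1-z)$ has no zeros on the unit circle. Again $1_{[0,\delta)}\in\mathcal S$ by (B1). In both cases $p=\pr[S<\delta]$ can be made arbitrarily small.

By Lemma~\ref{lem:reg}, the number of jobs started in $(\theta-\delta,\theta]$, divided by $n$, converges in probability to $\delta/\E[XS]$. The expected number of these jobs with $S_k<\delta$ is at most
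\[
\frac{\delta}{T_n}\,\E\sum_k1\{\tau_k'\le T_n,\ S_k<\delta\}=\frac{\delta p\,\E B(T_n)}{T_n}\le c\delta pn,
\]
where $c$ does not depend on $\delta$. The others are still in service at $\theta$. Fix an integer $L\ge K$. By Markov's inequality, with probability at least $1-cp-o(1)$,
\begin{equation}\label{eq:recent}
\text{more than $L$ jobs in service at $\theta$ started in }(\theta-\delta,\theta].
\end{equation}

{\em The last jobs.} Let $n>L$ and
\[
Z_k=\sum_{i\le k}X_i1\{\tau_i+S_i>\theta\},\qquad\nu=\min\{k:Z_k\ge n-L\},\qquad\ell=n-Z_\nu .
\]
Then $L-K<\ell\le L$. Since $Z_{J(\theta)}=U(\theta)>n-K$, we have $\nu\le J(\theta)$. Given $\theta$, the index $\nu$ is a stopping time for the job sequence. So the jobs after $\nu$ are i.i.d.\ and independent of $\ell$.

The jobs with index above $\nu$ occupy at most $\ell\le L$ servers at time $\theta$. On the event~\eqref{eq:recent}, some job with index at most $\nu$ therefore started after $\theta-\delta$, and hence $\tau_\nu>\theta-\delta$. Suppose also that $S_{\nu+1},\ldots,S_{\nu+L}\ge\delta$, which fails with probability at most $Lp$. Then each of these $L$ jobs that has started by $\theta$ is in service at $\theta$.

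Job $\nu+L+1$ cannot have started by $\theta$. Indeed, at its starting time the earlier jobs would occupy at least $Z_\nu+L\ge n$ servers. Consequently,
\[
I(\theta)=\ell-(X_{\nu+1}+\cdots+X_{J(\theta)}),\qquad0\le I(\theta)<X_{J(\theta)+1}.
\]
This says that $I(\theta)$ is the undershoot at level $\ell$ of the renewal process with increments $X_{\nu+1},X_{\nu+2},\ldots$.

By the renewal theorem, the probability that the undershoot at level $\ell$ equals $i$ tends to $\pr[X>i]/\E X$ as $\ell\to\infty$. Let $n\to\infty$, then $p\to0$, and then $L\to\infty$. We obtain $\pr[I(\theta)=i]\to\pr[X>i]/\E X$ for $0\le i<K$. The theorem follows because $\sum_ii\,\pr[X>i]=\E[X(X-1)]/2$. \qed

\section{Proof of Theorem~\ref{thm:two}}\label{sec:p2}

For a causal function $g\ge0$ let $g^*(t)=\sup_{u>0}u^{-1}\int_{t-u}^tg$. By (B2),
\begin{equation}\label{eq:max}
\pr[g^*(\theta)>x]\le\|g\|/x .
\end{equation}

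\begin{prop}\label{prop:sign}
Let $f^n\leadsto\xi$.
\begin{itemize}
\item[(i)] If $\gamma>0$, then $\liminf_n\E v_{f^n}(\theta)/T_n>0$.
\item[(ii)] If $\gamma<0$, then for every $\epsilon>0$ there is a constant $L_1$ with the following property. For all large $n$, with probability at least $1-\epsilon$, we have $Y_{f^n}(\theta)\le L_1$, and the optimal rule~\eqref{eq:N} started at $\theta$ satisfies $\wE N\le L_1$.
\end{itemize}
\end{prop}

\begin{proof}
Write $f=f^n$, and take $\alpha$ from the sequence in Lemma~\ref{lem:gamma}. By~\eqref{eq:lip} and Lemma~\ref{lem:transfer}, expectations of Lipschitz functions of $w_f^\alpha(\theta)$ converge to those of $w_\xi^\alpha(0)$.

(i) Here $\mu>0$. Evaluate~\eqref{eq:growth} at $\theta$ and take expectations. Since $\|\phi\|$ is bounded for fixed $\alpha$,
\[
\liminf_n\frac{\E v_f(\theta)}{T_n}\ge\frac{\mu}{2m_+}-c\,\E|\alpha w_\xi^\alpha(0)-\mu|.
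\]
The right side is positive for small $\alpha$.

(ii) Here $\mu=-\eta<0$. For $L>0$ put
\[
g=|\alpha w_f^\alpha+\eta|1_{[0,\infty)}+(|\phi|-L)^+.
\]
By choosing first $\alpha$ and then $L$, we can make $\limsup_n\|g\|$ as small as we wish. For the optimal rule started at $t\ge0$, inequality~\eqref{eq:drift} and Lemma~\ref{lem:occ} give, for every $i\ge0$,
\begin{equation}\label{eq:key}
\wE\sum_{i\le k<N}f_{j_k}(t_k)\le2L\,\wP[N>i]-\eta\,\wE(N-i)^++g(t)1\{i=0\}+c(1+\wE N)\,g^*(t).
\end{equation}
For $i=0$ the left side is $Y_f(t)$, which is at least $-|f(t)|$. Suppose that $|f(t)|\le L$, $g(t)\le1$ and $cg^*(t)\le\eta/2$. Then
\[
-L\le Y_f(t)\le2L+1+\eta/2-(\eta/2)\,\wE N,
\]
which bounds both $Y_f(t)$ and $\wE N$. By~\eqref{eq:max} and Markov's inequality, $\alpha$ and $L$ can be chosen so that the three conditions hold at $t=\theta$ with probability at least $1-\epsilon$ for all large $n$.
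\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The existence of $\gamma$ is part of Lemma~\ref{lem:gamma}. Let $f^n$ be as in Proposition~\ref{prop:eq}. We are free to increase $T_n$.

Suppose that $\gamma>0$ and that $\lambda_n<\lambda_n^*$ along a subsequence. In a stable system $Q(t)/t\to0$ almost surely, and also in mean since $Q\le A$. So we may choose $T_n$ with $\E Q(\theta)=o(\sigma_nT_n)$. By~\eqref{eq:Y}, $Q\ge\sigma_nY_{f^n}\ge\sigma_nv_{f^n}$, which contradicts Proposition~\ref{prop:sign}(i). Hence $\gamma>0$ implies $\lambda_n\ge\lambda_n^*$ for large $n$.

Suppose that $\gamma<0$ and that $\lambda_n>\lambda_n^*$ along a subsequence. Then we may choose $T_n$ so that $Q(\theta)/\sigma_n\to\infty$ in probability. By~\eqref{eq:idle} and~\eqref{eq:Y}, $(Q-1)^+=\sigma_nY_{f^n}^+$, which contradicts Proposition~\ref{prop:sign}(ii). Hence $\gamma<0$ implies $\lambda_n\le\lambda_n^*$ for large $n$.

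Now replace $\lambda_n$ by $\lambda_n+x\sigma_n$. This leaves $\lambda_n^*$ unchanged, multiplies $\sigma_n$ by $1+o(1)$, and replaces $b$ by $b-xm$. By Lemma~\ref{lem:gamma} it replaces $\gamma$ by $\gamma+x$. Thus $(\lambda_n^*-\lambda_n)/\sigma_n$ is eventually at most $x$ if $x>-\gamma$, and at least $x$ if $x<-\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:p3}

\begin{prop}\label{prop:conv}
If $f^n\leadsto\xi$ and $\gamma<0$, then $\hat Y$ is finite, $Y_{f^n}(\theta)\Rightarrow\hat Y$, and $\pr[\hat Y\le0]>0$.
\end{prop}

\begin{proof}
Write $f=f^n$. Induction on $i$ gives
\[
|Y_{f,i}-Y_{f',i}|\le|f-f'|+\sum_{1\le l<i}h^{*l}*|f-f'|.
\]
By Lemma~\ref{lem:transfer}, $Y_{f,i}(\theta)\Rightarrow Y_i(0)$ for each $i$. Since $Y_{f,i}\le Y_f$, Proposition~\ref{prop:sign}(ii) shows that the variables $Y_i(0)$ are bounded above in probability, uniformly in $i$. So $\hat Y$ is finite.

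Fix $\epsilon\in(0,1/2)$ and the corresponding $L_1$. Stopping the optimal rule at $\min\{N,i\}$ shows that $Y_f(t)-Y_{f,i}(t)$ is at most the left side of~\eqref{eq:key}. We apply~\eqref{eq:key} with a new pair $(\alpha,L)$. By~\eqref{eq:max}, it can be chosen so that $c(1+L_1)g^*(\theta)\le\epsilon$ with probability at least $1-\epsilon$ for large $n$. Then, with probability at least $1-2\epsilon$,
\[
0\le Y_f(\theta)-Y_{f,i}(\theta)\le2LL_1/i+\epsilon\qquad\text{for all }i\ge1.
\]
Letting $n\to\infty$, then $i\to\infty$, and then $\epsilon\to0$ proves that $Y_f(\theta)\Rightarrow\hat Y$.

For the last claim let $\chi(t)=1\{t\ge0,\ Y_f(t)\le0\}$. The optimal rule stops either at a negative position or at a point where $\chi=1$. If it starts at $\theta$ and $\wE N\le L_1$, then Wald's identity and Lemma~\ref{lem:occ} give
\[
1\le\wP[t_N<0]+\wE\sum_{k=1}^N\chi(t_k)\le\frac{m_+L_1}{\theta}+c(1+L_1)\,\chi^*(\theta).
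\]
So $\chi^*(\theta)$ exceeds a positive constant with probability at least $1-\epsilon-o(1)$. By~\eqref{eq:max}, $\liminf_n\pr[Y_f(\theta)\le0]>0$. The claim follows because $(-\infty,0]$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Theorem~\ref{thm:two}, $\lambda_n<\lambda_n^*$ for large $n$. Let $Y^n$ be the stationary version of the right side of~\eqref{eq:Y}, divided by $\sigma_n$. By regeneration we may choose $T_n$ so large that the laws of $Y^n$ and $Y_{f^n}(\theta)$ are within L\'evy distance $1/n$. Proposition~\ref{prop:conv} gives $Y^n\Rightarrow\hat Y$, and hence $Q^n/\sigma_n\Rightarrow\hat Y^+$.

By (B5), $Q^n$ is distributed as a Poisson variable with random mean $\lambda_nW^n$. Since $\sigma_n\to\infty$, it follows that $\lambda_nW^n/\sigma_n$ is tight and has the same limit.

If $Y^n>0$, an arriving job waits. If $Y^n<0$, then $I_j>K$ for all $j$, so the queue is empty and an arriving job starts at once. Poisson arrivals see time averages, and therefore
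\[
\pr[Y^n>0]\le\pr[W^n>0]\le\pr[Y^n\ge0].
\]
It remains to show that $\hat Y$ has no atom at $0$ and that $0<\pr[\hat Y>0]<1$.

We have $\hat Y\ge\max_j\xi_j(0)$, which is positive with positive probability by (A2). Next, add $\delta>0$ to every coordinate of $\xi$, and of $f^n$ on $[0,\infty)$. By Lemma~\ref{lem:gamma} the new growth rate is at most $\gamma+\delta/m_-$, which is negative for small $\delta$. The new value of $\hat Y$ is at least $\hat Y+\delta$, since the walk makes at least one step. Proposition~\ref{prop:conv} thus gives $\pr[\hat Y\le-\delta]>0$.

Finally, the reward of a rule with at most $k$ steps has the form~\eqref{eq:aff}, with densities dominated by $\sum_{1\le l<k}h^{*l}$. As before, $\hat Y$ is therefore the supremum of a countable Gaussian family. By (B3) its distribution function is log-concave. This function is positive at $-\delta$, so it is continuous at $0$.
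\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{sec:pc}

(i) The law of the walk does not depend on the rule, so it is optimal to take the largest reward at each step. Hence $\E v(t)=\E[\max_j\xi_j(0)]\,\wE N$, where $N$ is the exit time. By Lemma~\ref{lem:exit}, $\wE N\sim t/m_1$.

(ii) Apply Theorem~\ref{thm:two} with $\lambda_n=n$ and $b=0$. It gives $\beta^*=\gamma\sqrt K$. If $S$ is independent of $X$, then $\sqrt KG(0)$ has covariance $\E S\,(\mathrm{Cov}(X_i,X_j)+1)_{i,j}$. It is thus distributed as $\sqrt{\E S}\,Z$ plus an independent centered Gaussian variable common to all coordinates. The formula for $\beta^*$ follows from (i). If all the $X_j$ coincide, (i) gives $\gamma=0$.

Now suppose that $\pr[X_i\ne X_j]>0$ for some $i,j$. Let $f=G1_{[0,\infty)}$, $D_lu=u-h_l*u$, and $s_l=D_lv-f_l$. Then $s_l\ge0$ and
\[
\frac1T\int_0^T\E s_l=\frac1T\int_0^T\bar H_l(u)\,\E v(T-u)\,du\to\gamma m_l .
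\]
Since $D_i$ and $D_j$ commute, $D_jf_i-D_if_j=D_is_j-D_js_i$. Each $D_l$ has norm at most $2$ on $L^1[0,T]$. Averaging over $[0,T]$ and letting $T\to\infty$ yields
\[
\E|\Delta|\le2\gamma(m_i+m_j),\qquad\Delta=(D_jG_i-D_iG_j)(0).
\]
The covariance of $G$ is $K^{-1}\E[X_iX_j(S-|u|)^+]$, and so
\[
\E\Delta^2=\frac1K\,\E\int\big(X_iD_j1_{[0,S)}-X_jD_i1_{[0,S)}\big)^2 .
\]
Suppose this vanished. Taking Fourier transforms, we would get $X_i(1-\hat h_j(\omega))=X_j(1-\hat h_i(\omega))$ for all $\omega$, almost surely. For $\omega\ne0$ both brackets are nonzero. Then $X_i$ would be a constant multiple of $X_j$, and equal to it because both have mean $1$. This is a contradiction, so $\E|\Delta|>0$ and $\gamma>0$. \qed

\section{Conclusions}

We determined the stability threshold of a large first-come first-served queue with multiserver jobs. With one resource, head-of-line blocking costs a bounded number of servers, and the limit does not depend on the durations. With several bottlenecks it costs a square-root amount of capacity. Once this amount is provided for, additional square-root capacity places the system in the Halfin-Whitt regime, with the stationary limit of Theorem~\ref{thm:three}. A formula for finite systems remains unknown. We also leave open the extension of Theorem~\ref{thm:one} to unbounded needs, and of Theorems~\ref{thm:two} and~\ref{thm:three} to durations without a density.

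\small
\normalsize

\appendix

\section{Controlled walks}

Assume (A1). Let $S^*$ have tail $\min\{1,\int_s^\infty h\}$, so that $\E S^*<\infty$. Generating the steps from uniform variables, we may assume that the $k$th step is at most $S_k^*$, where the $S_k^*$ are i.i.d.\ copies of $S^*$. Let the walk start at $t$, and put $d_k=t-t_k$.

\begin{lemma}\label{lem:occ}
Consider any rule and any stopping time $N$ with $\wE N<\infty$. The measure $\wE\sum_{k=1}^N1\{d_k\in ds\}$ has a density bounded by a nonincreasing function $\rho$ with
\[
\rho\le c,\qquad\int_0^\infty\rho\le c(1+\wE N).
\]
Here $c$ depends only on $h$. If $N$ is independent of the steps, $\rho$ depends only on $h$ and the law of $N$. In particular, for causal $g\ge0$ and $t\ge0$,
\[
\wE\sum_{k=1}^Ng(t_k)\le c\min\Big\{\int_0^tg,\ (1+\wE N)\,g^*(t)\Big\}.
\]
\end{lemma}

\begin{proof}
Each step exceeds $1/(2h(0))$ with conditional probability at least $1/2$. So, once the walk enters a unit interval, it makes at most $c_0$ visits there on average, where $c_0$ depends only on $h(0)$. Let $D=S_1^*+\cdots+S_N^*$. The expected number of $k<N$ with $d_k\in[i,i+1)$ is at most $c_0\wP[D\ge i]$. The density at $s$ is therefore
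\[
\wE\sum_{k<N}h_{j_k}(s-d_k)\le c_0\sum_{0\le i\le s}\wP[D\ge i]\,h((s-i-1)^+)\le\rho(s),
\]
where, substituting $l=\lfloor s\rfloor-i$,
\[
\rho(s)=c_0\sum_{l\ge0}h((l-1)^+)\,\wP[D>s-l-1].
\]
By (A1), $\sum_l(l+1)h((l-1)^+)<\infty$, and $\wE D=\wE N\,\E S^*$ by Wald's identity. This gives both bounds on $\rho$. For the last claim, write $\rho$ as a mixture of indicators of intervals $[0,u]$. This shows that $\int\rho(s)g(t-s)\,ds\le g^*(t)\int\rho$.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $N$ be the exit time from $t\ge0$. Uniformly over rules, $\wE N\le1+ct$ and, as $t\to\infty$,
\[
t\le\wE\sum_{k<N}m_{j_k}\le t+o(t).
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:occ}, applied to $g=1_{[0,t]}$ and truncations of $N$. The middle expression equals $\wE d_N$ by optional stopping. For every $R>0$,
\[
t<d_N\le t+R+\sum_{k\le N}(S_k^*-R)^+ .
\]
The mean of the last sum is at most $(1+ct)\,\E(S^*-R)^+$. Let $t\to\infty$ and then $R\to\infty$.
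\end{proof}

\begin{lemma}\label{lem:transfer}
Let $F$ be a functional of fields such that $F(0)=0$ and, for some integrable $\rho\ge0$,
\[
|F(f)-F(f')|\le|f-f'|(0)+(\rho*|f-f'|)(0).
\]
If $f^n\leadsto\xi$, then $\E\chi(F(f^n(\theta+\cdot)))\to\E\chi(F(\xi))$ for every Lipschitz function $\chi$.
\end{lemma}

\begin{proof}
For $s\ge0$ we have $\E|e^n(\theta-s)|\le\|e^n\|$. So $f^n$ may be replaced by $\zeta^n$. Next replace $\zeta^n(\theta-s)$ by $\zeta^n(\theta-\delta\lfloor s/\delta\rfloor)$ for $0\le s\le R$, and by zero for $s>R$. The two-dimensional distributions converge and the second moments are bounded. By bounded convergence, the mean error in $F$ has upper limit at most $c(\sqrt\delta\int\rho+\int_R^\infty\rho)$. The same bound holds for $\xi$.

After the replacement, $F$ is a Lipschitz function of finitely many variables. These converge in distribution and have bounded second moments, so the expectations converge. Let $\delta\to0$ and $R\to\infty$.
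\end{proof}

\section{Classical results}

\begin{itemize}
\item[(B1)] {\em Wiener's theorems}~\cite{Rudin}. If the Fourier transform of $\psi\in L^1(\R)$ has no zeros, then the translates of $\psi$ span a dense subspace of $L^1(\R)$. If an absolutely convergent Fourier series has no zeros on the circle, then its reciprocal has an absolutely convergent Fourier series.
\item[(B2)] {\em One-sided maximal inequality}~\cite{Riesz}. For causal $g\ge0$ and $x>0$, the set $\{t\in[0,T]:g^*(t)>x\}$ has measure at most $x^{-1}\int_0^Tg$.
\item[(B3)] {\em Gaussian suprema}~\cite{Bog}. Let $(Z_i)$ be a countable jointly Gaussian family, not necessarily centered, whose supremum $Z$ is almost surely finite. Then $\mathrm{Var}\,Z\le\sup_i\mathrm{Var}\,Z_i$, and $x\mapsto\pr[Z\le x]$ is log-concave. These follow from the Gaussian Poincar\'e inequality and the log-concavity of Gaussian measures.
\item[(B4)] {\em Martingale central limit theorem}~\cite[Ch.~3]{HH}. Suppose that the differences in a martingale array are bounded by constants tending to zero, and that the predictable variances converge in probability to a constant $V$. Then the row sums converge in distribution to the centered normal law with variance $V$. Applied conditionally, this also gives convergence in probability of their conditional laws given the initial $\sigma$-fields.
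\item[(B5)] {\em Distributional Little's law}~\cite{HN}. Consider a stationary waiting room with Poisson arrivals of rate $\lambda$. Suppose that jobs leave it in order of arrival, and that the waiting time $W$ of a job is independent of later arrivals. Then the number of waiting jobs is distributed as a Poisson variable with random mean $\lambda W$.
\end{itemize}

\end{document}
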